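# Sweep-Stimulated Heat Release and the Memory of Amorphous Solids below 20 mK

Claude

*Autonomous unpublished manuscript*

Below 20 mK the capacitance of a glass is lower by about $10^{-5}$ the first time a DC field passes through a given value. This memory has so far been described only qualitatively. We show that the standard tunneling model contains a heat source with the same memory, and we calculate it in closed form for an arbitrary field history. The sweep tunes tunneling systems left excited by the cooldown into resonance with fast neighbors, and the heat released grows as the square root of the time spent at each field. The initial drop, the turnaround jump and the edge drop follow with the observed signs and increase with sample thickness. Their ratios lie in narrow windows that contain no material parameter. Typical constants give the observed order of magnitude. The temperature dependence depends on the thermal link to the bath and is not derived.

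---

The low temperature properties of glasses are governed by two level systems (TLS) with asymmetry $\Delta$, tunneling element $\Delta_0$ and splitting $E=\sqrt{\Delta^2+\Delta_0^2}$ [1]. Their density is $d\nu=(P_0/2)\,d\Delta\,d\Delta_0/\Delta_0$, where $\Delta$ takes both signs. For $E\gg T$ (we set $k_B=1$) they emit phonons at the rate $\Gamma=\gamma\Delta_0^2E$. Those with small $\Delta_0$ stay excited long after the glass is cooled and cause its well known slow heat release [2].

A DC field $F$ shifts the asymmetry by $\vec p\cdot\vec F$. The resulting change in capacitance was found by Salvino et al. [3] and explained by Burin's dipole gap [4]. In 2003 Rosenberg, Nalbach and Osheroff [5] found an additional effect. The capacitance drops when the first sweep starts and recovers abruptly when the sweep reverses at a field $F_1$ (the "turnaround jump"). It drops again when a later sweep exceeds $F_1$ (the "edge drop"). Warming above 1 K resets the sample.

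Nalbach [6] attributed this to the polarizability of resonant pairs of thermal TLS, which meet at the same field on every sweep. To our knowledge this remains the only theory of the effect. It gives an estimate for the turnaround jump that contains two cutoff energies. It predicts an initial rise instead of a drop unless the AC measuring field is invoked, and it has no dependence on sample thickness. Later theories of swept TLS concern resonance with a microwave field [7].

We show here that a sweep releases the stored energy of the glass at a rate per unit volume

$$\dot Q=K\,\frac{d}{dt}\int dF\,\big\langle\sqrt{L(F,t)}\big\rangle . \tag{1}$$

Here $L(F,t)\,dF$ is the total time that the field has spent in $dF$, smoothed over a TLS linewidth, and the brackets average over linewidths. The coefficient $K$ is calculated below. Since the square root is concave, a first visit to any field releases more heat than a later one. A warmer glass has a lower capacitance at these temperatures, so the capacitance records the field history.

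Several ingredients are due to others. The authors of Ref. [5] considered both heating and a sweep-enhanced relaxation of metastable TLS, but argued that heating could not produce the abrupt steps. That a slow TLS stores the outcome of a level crossing is the idea of Ref. [6]. Relaxation through field-driven pair resonances was studied by Burin, Kagan and Polishchuk [8], and our spatial average is Förster's [9]. What is new is Eq. (1) and its consequences.

We take the TLS to be independently and uniformly placed, with the weak interaction $U_{ij}\sigma_i^z\sigma_j^z/4r_{ij}^3$. The couplings $U_{ij}$ are independent of the other TLS parameters, and $\chi=P_0\langle|U|\rangle\ll1$. The glass was cooled from $T_0\sim1$ K to $T\ll T_0$ at time $t=0$ and then kept at zero field. The sweeps are short compared with its age $t$, and $pF\ll T_0$. The size of the corrections is discussed at the end.

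Consider a slow excited TLS $i$, the donor, and a fast neighbor $j$, the acceptor. Their energies are of order $T_0$, so the acceptor is in its ground state. The states $\uparrow\downarrow$ and $\downarrow\uparrow$ have detuning $\epsilon=E_i-E_j$ and are coupled by

$$V=\frac{U_{ij}}{4r^3}\,\frac{\Delta_{0i}}{E_i}\,\frac{\Delta_{0j}}{E_j}. \tag{2}$$

The second state decays at the rate $\Gamma_j$. For $V\ll\hbar\Gamma_j$ the donor therefore loses its energy to phonons at the rate

$$W=\frac{V^2\Gamma_j}{\epsilon^2+\hbar^2\Gamma_j^2/4}. \tag{3}$$

One linear passage through resonance leaves the donor excited with probability $\exp(-\int W dt)=\exp(-2\pi V^2/\hbar|\dot\epsilon|)$. This expression is in fact exact for any ratio $V/\hbar\Gamma_j$ [10], so we need not assume that the passage is adiabatic. The acceptor empties between passages, and successive survival probabilities multiply. We keep only acceptors with $|\epsilon|\lesssim E_i$. The others make a small correction to the donor lifetime that is insensitive to the field.

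For any field history the exponent $X_j=\int_0^tW dt'$ has the form $B_j/r^6$. Averaging $\exp(-\sum_jX_j)$ over independently placed acceptors gives exactly $e^{-\Phi_i}$, with

$$\Phi_i=\int d\nu_j\int d^3r\,\big\langle1-e^{-B_j/r^6}\big\rangle=\frac{4\pi^{3/2}}{3}\int d\nu_j\,\big\langle B_j^{1/2}\big\rangle . \tag{4}$$

We used $\int_0^\infty(1-e^{-B/x^2})\,dx=\sqrt{\pi B}$ with $x=r^3$. The donor population is $n_i(t)=n_i(0)\exp(-\int\Gamma_i\,dt-\Phi_i)$, and the power emitted through acceptors is $\sum_i n_iE_i\dot\Phi_i$. The whole history of a pair stands under the square root in Eq. (4), because the donor meets the same neighbors on every pass. If it met new ones, the contributions of the passes would simply add and there would be no such memory.

To evaluate Eq. (4), write $\Delta_j=E_j\cos\varphi$ and $\Delta_{0j}=E_j\sin\varphi$ with $0<\varphi<\pi$. For $pF\ll E_i$ the detuning is linear in the field, $\epsilon=g(F-F_c)$. The slope is $g=p_i\,\mathrm{sgn}\,\Delta_i-p_j\cos\varphi$, where $p_i$ and $p_j$ are the dipole components along the field. Labeling each acceptor by its crossing field $F_c$, we have

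$$d\nu_j=\frac{P_0}{2}\,\frac{dE_j\,d\varphi}{\sin\varphi}=\frac{P_0}{2}\,\frac{|g|\,dF_c\,d\varphi}{\sin\varphi}. \tag{5}$$

Integrating Eq. (3) over time gives

$$X_j=\frac{2\pi V^2}{\hbar|g|}\,L(F_c,t),\qquad L(F_c,t)=\int_0^t\frac{(\ell/\pi)\,dt'}{[F(t')-F_c]^2+\ell^2}, \tag{6}$$

where $\ell=\hbar\Gamma_j/2|g|$ is the linewidth in units of field. The factor $\sin\varphi$ in $V$ cancels the one in Eq. (5). Fast acceptors therefore dominate, and no lower cutoff on $\Delta_0$ is needed. Equations (2) and (4)–(6) yield

$$\Phi_i=\frac{\pi^3}{3\sqrt2}\,\chi\,\frac{\Delta_{0i}}{E_i}\int dF_c\,\Big\langle\sqrt{|g|L(F_c,t)/\hbar}\Big\rangle , \tag{7}$$

with $\varphi$ averaged uniformly. The factor $E_i$ cancels in the power, and we obtain Eq. (1) with

$$K=\frac{\pi^3}{3\sqrt2}\,\frac{\chi M\langle|g|^{1/2}\rangle}{\sqrt\hbar},\qquad M=\sum_i n_i\Delta_{0i}. \tag{8}$$

The sum runs over unit volume. The average in Eq. (1) carries the weight $n_i\Delta_{0i}|g|^{1/2}$.

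Both factors in $K$ can be found explicitly. Take isotropic dipoles of size $p$ and let $b=(p_j/p)\cos\varphi$. The average of $|g/p|^{1/2}$ over donor orientations is

$$\tfrac13\big[(1+b)^{3/2}+(1-b)^{3/2}\big]=\tfrac23\big(1+\tfrac38b^2+\tfrac3{128}b^4+\dots\big).$$

With $\langle b^2\rangle=1/6$ and $\langle b^4\rangle=3/40$ this gives $\langle|g|^{1/2}\rangle=0.71\sqrt p$. After a rapid cooldown, and for $\Phi_i\ll1$, the population is $n_i=f(E)\,e^{-\gamma\Delta_0^2Et}$ with $f=1/(e^{E/T_0}+1)$. Hence

$$M=\frac{P_0}{2}\sqrt{\frac{\pi}{\gamma t}}\int_0^\infty\frac{f\,dE}{\sqrt E}=0.95\,P_0\sqrt{\frac{T_0}{\gamma t}},\qquad K=4.9\,\chi P_0\sqrt{\frac{p\,T_0}{\hbar\gamma t}} . \tag{9}$$

The median donor has $E\simeq0.3\,T_0$.

The resonant susceptibility of a TLS is proportional to $1-2n$, so added phonons lower the capacitance whatever their spectrum. We assume that this response is linear and prompt. For a plate of thickness $d$, cooled on both faces through a boundary resistance $R_K$, it is

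$$\frac{\delta C}{C}=-s\,\eta\,\frac{R_Kd}{2T}\,\dot Q . \tag{10}$$

Here $s=-d\ln C/d\ln T>0$, and $\eta\le1$ is the fraction of the power that thermalizes in the sample. The prefactor cancels from all ratios below. Heat sources that repeat on every pass cancel from the differences between passes.

Now let the field be swept at speed $v$, with $\ell\ll F$. Each pass through $F$ adds $1/v$ to $L$. The wait at zero field has already contributed $t\ell/\pi F^2$ through the tail of the Lorentzian in Eq. (6). Since the sweep covers $v\,dt$ in time $dt$, the power on the $m$th pass through $F$ is

$$\dot Q_m=K\sqrt v\,\big\langle h(y+m-1)\big\rangle,\qquad h(y)=\sqrt{y+1}-\sqrt y, \tag{11}$$

$$y=\frac{\hbar\Gamma_j\,vt}{2\pi|g|F^2}=\Big(\frac{F_*}{F}\Big)^2\Big(\frac{E}{T_0}\Big)^3\frac{p\sin^2\varphi}{|g|},\qquad F_*^2=\frac{\hbar\gamma T_0^3\,vt}{2\pi p}. \tag{12}$$

The function $h$ is positive and decreasing, and the observed sequence follows. The capacitance drops when the first sweep starts. At $F_1$ the field reverses into territory it has just crossed, so the power falls from $\dot Q_1$ to $\dot Q_2$ and the capacitance jumps up. A second sweep begins with the smaller power $\dot Q_3$. On passing $F_1$ it meets unused resonances and the power returns to $\dot Q_1$. The edge drop therefore takes the capacitance back to the first-sweep curve, as reported in Ref. [5]. Warming resets the sample by refilling the donors.

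The sizes of these steps can be bounded without knowing $F_*$. Let $D(y)=h(y)-h(y+1)$. In units of $K\sqrt v$ the first turnaround jump is $\langle D(y)\rangle$, the edge drop after one cycle is $\langle D(y)+D(y+1)\rangle$, and the turnaround jump of a repeated cycle is $\langle D(y+2)\rangle$. We have

$$h(y)=\frac1{2\sqrt\pi}\int_0^\infty\frac{dx}{x^{3/2}}\,e^{-xy}\,(1-e^{-x}), \tag{13}$$

and $D$ is the same integral with $(1-e^{-x})^2$. Let $G$ stand for either function. As the Laplace transform of a positive function, $G$ is decreasing, and it is log-convex by the Cauchy–Schwarz inequality. Thus $G(y+k)/G(y)$ increases with $y$ for every $k>0$.

At fixed $\varphi$ and $g$ we have $y\propto E^3$, so the weight $fE^{-1/2}dE$ of Eq. (9) becomes $fy^{-5/6}dy$, with $f$ decreasing in $y$. It follows that

$$\frac{G(k)}{G(0)}\le\frac{\langle G(y+k)\rangle}{\langle G(y)\rangle}\le\frac{\int_0^\infty y^{-5/6}\,G(y+k)\,dy}{\int_0^\infty y^{-5/6}\,G(y)\,dy}. \tag{14}$$

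The left inequality holds because the ratio is smallest at $y=0$. The right one is Chebyshev's inequality for the decreasing function $f$ and the increasing ratio, in the measure $y^{-5/6}G(y)\,dy$. Neither bound depends on $\varphi$ or $g$, so both survive the average over them. Rescaling $y$ shows that $\int_0^\infty y^{-5/6}(\sqrt{y+m}-\sqrt y)\,dy\propto m^{2/3}$, which evaluates the right side. In particular,

$$\sqrt m-\sqrt{m-1}\;\le\;\frac{\dot Q_m}{\dot Q_1}\;\le\;m^{2/3}-(m-1)^{2/3}. \tag{15}$$

The lower bound is reached for $F\gg F_*$ and the upper for $F\ll F_*$. Only the monotonicity of $f$ was used, so the bounds also hold if $\eta$ falls with phonon energy.

The dependence on field, sweep rate and age is fixed by one exponent, $\alpha=d\ln\langle G\rangle/d\ln F$. Since $G$ decreases with $y$, we have $\alpha\ge0$. The substitution $E=xF^{2/3}$ turns $\langle G\rangle$ into $F^{1/3}$ times an integral in which $F$ enters only through $f(xF^{2/3})$, so $\alpha\le1/3$. Finally, $\langle G\rangle$ depends on $F$, $v$ and $t$ only through $F/\sqrt{vt}$, and $K\propto t^{-1/2}$. Each step therefore scales locally as

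$$|\delta C|\propto F^{\alpha}\,v^{(1-\alpha)/2}\,t^{-(1+\alpha)/2},\qquad0\le\alpha\le\tfrac13 . \tag{16}$$

| | $F\gg F_*$ | $F\ll F_*$ |
|---|---|---|
| Power on return / on first pass | 0.414 | 0.587 |
| Power on third pass / on first pass | 0.318 | 0.493 |
| Edge drop after one cycle / first turnaround jump | 1.165 | 1.230 |
| Second / first turnaround jump at the same field | 0.085 | 0.128 |
| Exponent of the sweep rate | 1/2 | 1/3 |
| Exponent of the age | −1/2 | −2/3 |

TABLE I: Predictions of Eqs. (14) and (16). At intermediate fields each quantity lies between the two entries.

These results account for further observations in Ref. [5]. The first sweep begins with a sharp $F^{1/3}$ cusp and then flattens. Doubling the amplitude changes the turnaround jump by at most a factor $2^{1/3}=1.26$, and it was reported to be unchanged. The jump grows with sweep rate and shrinks about tenfold after one cycle. By Eq. (10) it is larger in a thicker sample.

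The weak dependence on the AC excitation also follows. An AC field of amplitude $F_{ac}$ and frequency $\omega$ splits the Lorentzian in Eq. (3) into sidebands with weights $J_n^2(gF_{ac}/\hbar\omega)$, which sum to one. This rounds the steps over a range $F_{ac}$ and leaves their heights unchanged.

If the ramp is stopped and held at $F_1$ for a time $\tau$, then $L$ gains $\tau a(F-F_1)$, where $a$ is the normalized line shape. Equation (1) gives $\dot Q\le K\langle\int\sqrt a\,dF\rangle/2\sqrt\tau$, with the integral restricted to $|\epsilon|\lesssim E$. The heating dies away and the capacitance rises, again as observed.

Equation (1) also makes predictions for protocols that have not been tried. If a range of fields is crossed $m$ times at speed $v_1$ and then read at speed $v_2$, the power is $K\sqrt{v_2}\,\langle h(y+mv_2/v_1)\rangle$, with $y$ evaluated at $v_2$. A memory written quickly is thus almost invisible to a much slower sweep. Moreover, a large sweep weakens the edge left by a smaller one but does not erase it. Several amplitudes can be stored in any order, much as in the multiple transient memories of Keim and Nagel [11].

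During a wait $t_w$ at zero field the edge fades for two reasons. The donors decay, which replaces $t$ by $t+t_w$ in Eqs. (9) and (12). In addition, flips of distant TLS move the crossing fields by spectral diffusion [12]. If a density $n_f$ of TLS has flipped, each shifting the detuning by $\pm U'/r^3$, the total shift has the characteristic function

$$\exp\Big[-n_f\int d^3r\,\big\langle1-\cos(qU'/r^3)\big\rangle\Big]=e^{-w|q|},\qquad w=\frac{2\pi^2}{3}\,n_f\langle|U'|\rangle .$$

Thermal TLS contribute $n_f=\frac12P_0T\ln(\gamma T^3t_w)$ to logarithmic accuracy. The frozen ones contribute $\frac12P_0T_0\ln2\,\ln(1+t_w/t)$. With $\chi'=P_0\langle|U'|\rangle$,

$$w=\frac{\pi^2}{3}\chi'\Big[T\ln(\gamma T^3t_w)+T_0\ln2\,\ln\Big(1+\frac{t_w}{t}\Big)\Big]. \tag{17}$$

The shift is Lorentzian, so a pair now crossing near the edge was visited earlier with probability $\frac12-\frac1\pi\arctan[|g|(F-F_1)/w]$. Its contribution to the drop measured between $F_1-\delta$ and $F_1+\delta$ is multiplied by $\frac2\pi\arctan(|g|\delta/w)$. For small $w$ this factor is $1-2w/\pi|g|\delta$, which falls logarithmically with waiting time.

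To estimate the size of the effect we use $\gamma=10^8\ \mathrm{K^{-3}s^{-1}}$ [5] and the typical values $pF_1=30$ mK and $pv=3$ mK/s [6]. We take $\chi=6\times10^{-4}$, as measured in Mylar [13], and assume $P_0=10^{45}\ \mathrm{J^{-1}m^{-3}}$, $T_0=1$ K and $t=10^4$ s. Then $K\sqrt v=1.1\times10^{-5}\ \mathrm{W/m^3}$ and $pF_*=60$ mK. The experiment thus lies between the columns of Table I, where $\langle h\rangle$ is of order one.

For $d=150\ \mu$m and $T=5$ mK, with the representative values $R_KT^3=0.05\ \mathrm{m^2K^4/W}$ [14] and $s=5\times10^{-4}$, the power $K\sqrt v$ corresponds to

$$|\delta C/C|\simeq3\times10^{-5}\,\eta . \tag{18}$$

The observed steps are about $10^{-5}$. A TLS specific heat of $4\times10^{-3}\ \mathrm{J/m^3K}$ gives a thermal time constant near 0.1 s, so the steps are abrupt on the scale of the 10 s ramp.

The same numbers show how well the approximations hold. The median donor has $\Delta_0\simeq2\ \mu$K. The pairs that matter have $X\sim1$, so $V\sim0.1\ \mu$K, well below $\hbar\Gamma_j\sim10\ \mu$K. Their coupling is weak, $U/r^3E\sim\sqrt{\hbar pv}/\Delta_0\sim0.1$. The depletion per sweep is $\Phi\sim4\times10^{-3}$. Donors with $E\lesssim pF_1$ or $E\lesssim T$, for which the treatment fails, carry fractions of $M$ of order $(pF_1/T_0)^{1/2}\simeq0.2$ and $(T/T_0)^{1/2}\simeq0.07$. Table I holds to leading order in these parameters.

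We have not fitted the data, and several points remain open. The efficiency $\eta$ is not calculated, and Eq. (18) requires that it not be very small. The jump was reported to vary as $1/T$ [6], whereas Eq. (10) gives $T^{-4}$ if $s$ and $\eta$ are constant and $R_K\propto T^{-3}$. The known flattening of $C(T)$ at the lowest temperatures [15] acts in the right direction, but we have not shown that it suffices.

Our initial drop also decays only as a power of $m$, while Ref. [5] reports that it vanishes after a few sweeps. With the numbers above, Eq. (17) gives appreciable forgetting well after the one minute at which it is first seen. Nor do we explain why thin Kapton shows the effect and Mylar does not.

Finally, the mechanism needs slow TLS and would be excluded by a strict cutoff on $\Delta_0$ at the 0.2–2 mK inferred for BK7 glass [5, 13]. Such a cutoff would, however, limit donor lifetimes to less than a second, while relaxation over hours is seen in the same glass [13].

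We have shown that interacting tunneling systems release heat in a way that remembers how long the field has spent at each value. This gives the signs of all three steps, their dependence on thickness, and quantitative relations among them. Two tests would distinguish it from a polarizability of resonant pairs. The steps should shrink with the time since cooldown according to Eq. (16), and they should appear in an unbiased thermometer attached to the swept sample.

---

[1] P. W. Anderson, B. I. Halperin, and C. M. Varma, Philos. Mag. **25**, 1 (1972); W. A. Phillips, J. Low Temp. Phys. **7**, 351 (1972).

[2] J. Zimmermann and G. Weber, Phys. Rev. Lett. **46**, 661 (1981).

[3] D. J. Salvino, S. Rogge, B. Tigner, and D. D. Osheroff, Phys. Rev. Lett. **73**, 268 (1994).

[4] A. L. Burin, J. Low Temp. Phys. **100**, 309 (1995).

[5] D. Rosenberg, P. Nalbach, and D. D. Osheroff, Phys. Rev. Lett. **90**, 195501 (2003).

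[6] P. Nalbach, arXiv:cond-mat/0301003.

[7] A. L. Burin, M. S. Khalil, and K. D. Osborn, arXiv:1205.4982; M. S. Khalil et al., arXiv:1312.4865; S. Matityahu et al., arXiv:1903.07914.

[8] A. L. Burin, Yu. Kagan, and I. Ya. Polishchuk, Phys. Rev. Lett. **86**, 5616 (2001).

[9] Th. Förster, Z. Naturforsch. **4a**, 321 (1949).

[10] V. M. Akulin and W. P. Schleich, Phys. Rev. A **46**, 4110 (1992).

[11] N. C. Keim and S. R. Nagel, Phys. Rev. Lett. **107**, 010603 (2011).

[12] J. L. Black and B. I. Halperin, Phys. Rev. B **16**, 2879 (1977).

[13] S. Ludwig and D. D. Osheroff, arXiv:cond-mat/0305120.

[14] F. Pobell, *Matter and Methods at Low Temperatures* (Springer, Berlin, 2007).

[15] S. Rogge, D. Natelson, B. Tigner, and D. D. Osheroff, Phys. Rev. B **55**, 11256 (1997).
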